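\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}
\usepackage{amscd}
\usepackage{mathrsfs}
\usepackage[margin=32mm]{geometry}
\usepackage{hyperref}

\newcommand\Cx{\mathbb{C}}
\newcommand\bA{\mathbb{A}}
\newcommand\bO{\mathbb{O}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cI{\mathcal{I}}
\newcommand\cT{\mathcal{T}}
\newcommand\sA{\mathscr{A}}
\newcommand\sF{\mathscr{F}}
\newcommand\sK{\mathscr{K}}
\newcommand\sM{\mathscr{M}}
\newcommand\sO{\mathscr{O}}
\newcommand\fX{\mathfrak{X}}
\newcommand\fY{\mathfrak{Y}}
\newcommand\oL{\mathbf{L}}
\newcommand\oR{\mathbf{R}}
\newcommand\oT{\mathbf{T}}
\newcommand\rH{\mathrm{H}}
\newcommand\Sh{\mathrm{Sh}}
\newcommand\map{\mathrm{map}}
\newcommand\loc{\mathrm{loc}}
\newcommand\EFC{\mathrm{EFC}}
\newcommand\DGA{\mathrm{EFC\text{-}DGA}}
\newcommand\CDGA{\mathrm{CDGA}}
\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\Lim{\varprojlim}
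\newcommand\LLim{\varinjlim}
\newcommand\xra{\xrightarrow}
\newcommand\co{\colon\thinspace}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Pridham's theorem that maps to a finitely embeddable derived Stein space, in the sense of Lurie or of Porta and Yu, are the same as maps of differential graded algebras with entire functional calculus. The proof uses no cotangent complexes or deformation theory. Theorems A and B give one pushout square for each closed embedding in affine space, and the colimit of these squares shows that the space is the limit of the affine spaces containing it. The same squares give the inverse functor, over both complex and non-Archimedean fields.
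\end{abstract}

\title{Derived Stein spaces as limits of affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

In this paper, we give a short proof of the main comparison theorem of Pridham's article \cite{Pridham}. A derived analytic space $X$ in the sense of Lurie \cite{DAG9} or Porta and Yu \cite{PY1} has a sheaf of $U$-valued functions for every smooth analytic space $U$. Keeping only the global functions with values in affine spaces leaves a differential graded (dg) algebra $\oR\sO(X)$ with entire functional calculus (EFC). The theorem \cite[Proposition 3.25]{Pridham} says that
\[
 \map(Y,X) \to \map_{\DGA}(\oR\sO(X),\oR\sO(Y))
\]
is an equivalence whenever the truncation $t_0Y$ is an analytic space and $t_0X$ is a Stein space admitting a closed embedding in some $\bA^n$. The base field is $\Cx$ or a non-Archimedean field of characteristic $0$.

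The only earlier proof of the full statement known to us is the original one, by induction on the Postnikov tower of $Y$. It rests on the analytic deformation theory of \cite{PY2}: the construction of analytic square-zero extensions and cotangent complexes, the computation of the latter for closed immersions, and the theorem that Postnikov stages are analytic square-zero extensions. It also needs a cotangent complex for EFC-algebras, and a comparison of the two cotangent complexes.

We replace all of this with one computation. Let $A$ be the derived ring of functions on $X$. For a closed embedding $i$ of $X$ in an affine space $\bA_i$, put $R_i=\sO(\bA_i)$ and $\sO_i=i^{-1}\sO_{\bA_i}$. Theorems A and B give
\[
 \sO_i\ten^{\oL}_{R_i}A\simeq \sO_X.
\]
Now take the colimit over all $i$. By Yoneda's lemma and cofinality, $\LLim R_i\simeq A$, so the tensor product collapses and we are left with $\LLim \sO_i\simeq \sO_X$. The definition of a morphism of structured topoi then gives $X\simeq\Lim \bA_i$, which is the theorem. This is our main result, Proposition \ref{mainprop}. The hypothesis on $t_0Y$ turns out to be unnecessary, and the version for simplicial algebras holds in every characteristic.

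Run backwards, the same computation identifies the essential image of $\oR\sO$ (Proposition \ref{imageprop}). Gluing then recovers Pridham's functor from complex dg analytic spaces to Lurie's derived analytic spaces (Proposition \ref{glueprop}), without the localised model structures used to construct it in \cite{Pridham}. We have nothing to add to the deduction, in \cite[\S 4.1]{Pridham}, of the consequences for stacks.

Several of the ingredients have precedents. In the $C^{\infty}$ setting, comparison theorems of this kind are due to Borisov and Noel \cite{BN} and to Carchedi and Steffens \cite{CS}, who also use Kan extension from affine spaces. Ben-Bassat, Kelly and Kremnizer \cite{BKK} compare the complex analytic theory with a bornological one. The principle that closed immersions are governed by ordinary commutative algebra comes from Lurie's theory of unramified transformations \cite{DAG9}, although we do not use that theory. Lemmas \ref{tensorlemma} and \ref{sectionslemma} are standard in substance (for the first, compare \cite{Forster} and \cite[\S 3]{ST}), Lemma \ref{dglemma} is a case of the Dold--Kan equivalence of \cite{Nuiten,Taroyan}, and Lemma \ref{strlemma} is due to Lurie and to Porta and Yu. We prove all four. Beyond classical analytic geometry and general homotopy theory, the proof quotes only the foundational facts listed in \S\ref{defsn}.

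\tableofcontents

\section{Stein spaces and entire functional calculus}

Throughout, $K$ is $\Cx$ or a complete, non-trivially valued non-Archimedean field. Analytic spaces are complex or rigid accordingly, and $\bA^n$ is analytic affine space. Limits and colimits are $\infty$-categorical.

\subsection{Preliminaries on coherent sheaves}

For an analytic space $S$, let $\Sh(S)$ be the $\infty$-topos of hypersheaves on $S$, for the usual topology if $K=\Cx$ and for the \'etale topology otherwise. It has enough points (see \cite[Remark 3.3]{PY1} for the rigid case), and stalks are taken at these. On a rigid space, coherent sheaves and their cohomology are the same for the \'etale topology as for the admissible topology \cite{BG}, \cite[\S 3.2]{dJvdP}.

We use the theorems of Cartan \cite{GR} and Kiehl \cite[Satz 2.4]{Kiehl} in the following form. If $\sF$ is a coherent sheaf on a Stein space or affinoid $S$, then $\sF$ is generated by its global sections (Theorem A), and $\rH^q(S,\sF)=0$ for $q>0$ (Theorem B). A Stein space is \emph{finitely embeddable} if it admits a closed immersion in some $\bA^n$.

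\begin{lemma}\label{tensorlemma}
Let $S$ be a Stein space and $R=\sO(S)$. Then $\sO_S$ has $R$-flat stalks, and $\sO_S\ten_R\Gamma(S,\sF)\to\sF$ is an isomorphism for every coherent sheaf $\sF$.
\end{lemma}
\begin{proof}
We claim that $\sO_S\ten_RM\to\sF$ is injective for every $R$-submodule $M\subset\Gamma(S,\sF)$. A section of the kernel is locally of the form $\sum_{k=1}^m a_k\ten s_k$ with $s_k\in M$. The tuple $(a_k)$ is a local section of the coherent sheaf $\sK=\ker((s_k)\co\sO_S^m\to\sF)$. By Theorem A, it is locally of the form $\sum_l b_lr_l$, with $r_l=(r_{lk})\in\Gamma(S,\sK)\subset R^m$. Hence
\[
 \sum_k a_k\ten s_k=\sum_l b_l\ten\sum_k r_{lk}s_k=0.
\]
Applying the claim to ideals $M\subset R$ gives flatness. Taking $M=\Gamma(S,\sF)$ gives the isomorphism, surjectivity being Theorem A.
\end{proof}

\begin{lemma}\label{sectionslemma}
Let $\sM$ be a connective hypersheaf of spectra on a Stein space $S$, with each $\pi_j\sM$ a coherent sheaf. Then $\pi_j\Gamma(S,\sM)\cong\Gamma(S,\pi_j\sM)$.
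\end{lemma}
\begin{proof}
Let $V$ be $S$ itself, an open Stein subspace (if $K=\Cx$), or an affinoid \'etale over $S$ (otherwise). By Theorem B and induction on $m$, the group $\pi_j\Gamma(V,\tau_{\le m}\sM)$ is $\Gamma(V,\pi_j\sM)$ for $j\le m$ and zero for $j>m$. Thus $\hat{\sM}:=\Lim_m\tau_{\le m}\sM$ satisfies $\pi_j\Gamma(V,\hat{\sM})\cong\Gamma(V,\pi_j\sM)$. Since such $V$ generate the topology, $\sM\to\hat{\sM}$ is an isomorphism on homotopy sheaves, and hence an equivalence. Now take $V=S$.
\end{proof}

\subsection{Simplicial EFC-algebras}

\begin{definition}
Let $\oT$ be the category of the spaces $\bA^n$, $n\ge0$, and analytic maps. A \emph{simplicial EFC-algebra} is a functor $A$ from $\oT$ to the $\infty$-category of spaces which preserves finite products. We write $\map_{\EFC}$ for the space of natural transformations.
\end{definition}

By \cite[Corollary 5.5.9.3]{HTT}, such functors can equivalently be taken to be simplicial objects in set-valued EFC-algebras. We identify $A$ with the space $A(\bA^1)$, which polynomial maps make into a simplicial commutative $K$-algebra. The functor corepresented by $\bA^n$ is $\sO(\bA^n)$, so $\map_{\EFC}(\sO(\bA^n),A)\simeq A(\bA^n)$.

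\begin{definition}
Let $\cI_A$ be the full subcategory of simplicial EFC-algebras over $A$ on those maps $i\co\sO(\bA^n)\to A$, for varying $n$, which are surjective on $\pi_0$. For such a map, write $\bA_i:=\bA^n$ and $R_i:=\sO(\bA^n)$. Say that $A$ is \emph{finitely generated} if $\cI_A$ is non-empty.
\end{definition}

This condition involves only $\pi_0A$, and places no bound on the number of relations.

\begin{lemma}\label{colimlemma}
If $A$ is finitely generated, then $\cI_A$ is sifted, and in particular weakly contractible. The map $\LLim_{i\in\cI_A}R_i\to A$ is an equivalence, whether the colimit is formed in simplicial EFC-algebras, simplicial commutative rings, simplicial vector spaces or spaces.
\end{lemma}
\begin{proof}
Let $\cC$ be the $\infty$-category of all maps $\sO(\bA^n)\to A$. Like any functor on $\oT$, $A$ is the objectwise colimit of the corepresentable functors mapping to it, a colimit indexed by $\cC$. As $A$ preserves products, $\cC$ has finite coproducts, given by concatenating tuples of elements of $A$. Moreover, $c\sqcup i$ lies in $\cI_A$ for all $c\in\cC$ and $i\in\cI_A$. Thus $\cI_A$ is non-empty and has binary coproducts, so it is sifted.

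Fix $i_0\in\cI_A$. For $c\in\cC$, the maps $i\to i\sqcup i_0\leftarrow c\sqcup i_0$, natural in $(c\to i)$, connect the identity functor of the comma category $c\downarrow\cI_A$ to a constant functor. That category is therefore weakly contractible, so $\cI_A\to\cC$ is cofinal \cite[Theorem 4.1.3.1]{HTT}. Finally, sifted colimits in each of the categories listed are computed on underlying spaces \cite[Proposition 5.5.8.10]{HTT}.
\end{proof}

\subsection{Passage to differential graded algebras}

In this subsection, $K$ has characteristic $0$. Its only purpose is to translate simplicial statements into dg ones, and it can be skipped by readers willing to quote \cite[Theorem 1.1]{Taroyan}.

\begin{definition}
An \emph{EFC-DGA} is a commutative dg $K$-algebra (CDGA) $D$ in non-negative chain degrees, together with an EFC-algebra structure on $D_0$ extending its $K$-algebra structure.
\end{definition}

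Mapping spaces of EFC-DGAs and of CDGAs are those of the standard model structures (see \cite{CR}), whose weak equivalences are the quasi-isomorphisms and whose fibrations are the maps surjective in positive degrees. Normalised chains with the shuffle product give a functor $N$ from simplicial EFC-algebras to EFC-DGAs.

\begin{lemma}\label{dglemma}
For simplicial EFC-algebras $A$ and $B$ with $A$ finitely generated, the map $\map_{\EFC}(A,B)\to\map_{\DGA}(NA,NB)$ is an equivalence. Every EFC-DGA $D$ with $\rH_0D$ finitely generated is equivalent to $NA$ for some such $A$.
\end{lemma}
\begin{proof}
In both categories, $\sO(\bA^n)$ is cofibrant and free on the vector space $K^n$. Hence $(GD)(\bA^n):=\map_{\DGA}(\sO(\bA^n),D)$ defines a simplicial EFC-algebra with $\pi_*GD\cong\rH_*D$, and $B\to GNB$ is an equivalence by the Dold--Kan correspondence for vector spaces. It suffices to show that $NA\simeq\LLim_{\cI_A}R_i$ as an EFC-DGA, because $G$ then induces an equivalence
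\[
 \map_{\DGA}(NA,D)\simeq\Lim_i\map_{\DGA}(R_i,D)\simeq\map_{\EFC}(A,GD).
\]
Taking $D=NB$ gives the first statement, and taking $A=GD$ gives an equivalence $NGD\to D$.

For $i\in\cI_A$, we claim that the square
\[
\begin{CD}
 \map_{\DGA}(NA,D) @>>> \map_{\DGA}(R_i,D)\\
 @VVV @VVV\\
 \map_{\CDGA}(NA,D) @>>> \map_{\CDGA}(R_i,D)
\end{CD}
\]
is Cartesian. Since $R_i\to\rH_0NA$ is surjective, we can build a quasi-isomorphism $P\to NA$ by freely adjoining generators of strictly positive degree to $R_i$ (a device also used in \cite[Lemma 3.20]{Pridham}). Then $R_i\to P$ is a cofibration in both categories. As $P_0=R_i$, a CDGA map out of $P$ respects EFC structures if and only if its restriction to $R_i$ does. Take a fibrant simplicial resolution $D(\bullet)$ of the EFC-DGA $D$, which is also one of the underlying CDGA. Over any EFC map $R_i\to D$, the fibres of both rows are computed by the simplicial set $\mathrm{Hom}_{R_i}(P,D(\bullet))$: for the top row because $R_i$ is cofibrant, and for the bottom row because the model category of CDGAs is left proper. This proves the claim.

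Taking the limit over $i$ exhibits $\map_{\DGA}(NA,D)\to\Lim_i\map_{\DGA}(R_i,D)$ as a base change of the corresponding map for CDGAs. The latter is an equivalence by Lemma \ref{colimlemma}, since sifted colimits of CDGAs are computed on underlying complexes \cite[Corollary 3.2.3.2 and Proposition 7.1.4.11]{HA}.
\end{proof}

\section{Structured topoi}

\subsection{Definitions and foundational facts}\label{defsn}

Let $\cT$ be the category of smooth analytic spaces. Each of its objects is covered by open subspaces which are \'etale over affine spaces. The following definitions are from \cite[\S 3.1]{DAG5}, \cite[\S\S 11--12]{DAG9} and \cite[\S 2]{PY1}.

\begin{definition}
A \emph{structure} on an $\infty$-topos $\fX$ is a functor $\bO\co\cT\to\fX$ which preserves finite products and pullbacks along \'etale maps, and for which $\coprod\bO(U_\alpha)\to\bO(U)$ is an effective epimorphism for every \'etale cover $\{U_\alpha\to U\}$. A natural transformation $\bO\to\bO'$ is \emph{local} if
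\begin{equation}\label{localeqn}
 \bO(U)\xra{\ \sim\ }\bO(V)\by_{\bO'(V)}\bO'(U)
\end{equation}
for every \'etale map $U\to V$. A \emph{structured topos} is a pair $X=(\fX,\bO_X)$. A morphism $Y\to X$ consists of a geometric morphism $g\co\fY\to\fX$ and a local transformation $g^{-1}\bO_X\to\bO_Y$.
\end{definition}

Thus the fibre of $\map(Y,X)\to\map(\fY,\fX)$ over $g$ is the space $\map^{\loc}(g^{-1}\bO_X,\bO_Y)$ of local transformations, and a morphism over $g$ factors functorially through $(\fY,g^{-1}\bO_X)$. We write $\sO_X:=\bO_X(\bA^1)$, a sheaf of simplicial commutative rings.

\begin{definition}
A \emph{derived analytic space} is a structured topos $X$ such that $\fX$ is hypercomplete, $(\fX,\pi_0\sO_X)$ is locally of the form $(\Sh(S),\sO_S)$ for analytic spaces $S$, and each $\pi_j\sO_X$ is coherent. Its truncation is $t_0X=(\fX,\pi_0\bO_X)$, which comes with a morphism $t_0X\to X$. We call $X$ a \emph{finitely embeddable derived Stein space} if $t_0X$ is equivalent to a finitely embeddable Stein space.
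\end{definition}

Over $\Cx$, hypercompleteness is automatic, since complex spaces locally have finite covering dimension. We will use two standard facts about underived spaces, in which $Y=(\fY,\bO_Y)$ is any structured topos with $\fY$ hypercomplete.

\begin{enumerate}
\item[(F1)] Sending an analytic space $S$ to $\Sh(S)$, with $\bO_S(U)$ the sheaf of analytic maps to $U$, embeds analytic spaces fully faithfully in structured topoi \cite[Theorem 12.8]{DAG9}, \cite[Theorem 4.11]{PY1}. For $U\in\cT$, there is an equivalence $\map(Y,U)\simeq\Gamma(\fY,\bO_Y(U))$, natural in $Y$ and $U$; this is the universal property of the spectrum \cite[Theorem 2.2.12 and \S 3.5]{DAG5}, \cite[Lemma 2.8 and Remark 3.4]{PY1}.

\item[(F2)] For a closed analytic subspace $Z\subset S$, the topos $\Sh(Z)$ is the closed subtopos of $\Sh(S)$ complementary to $S\setminus Z$. That is, $\map(\fY,\Sh(Z))\to\map(\fY,\Sh(S))$ is the inclusion of the components consisting of those $g$ with $g^{-1}(S\setminus Z)=\emptyset$. See \cite[\S 7.3.2]{HTT} and \cite[Proposition 3.5 and its proof]{PY1}; hypercompletion does not affect these mapping spaces, by \cite[Proposition 6.5.2.13]{HTT}.
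\end{enumerate}

\begin{definition}
For $Y$ as above, let $\sO(Y)$ be the simplicial EFC-algebra $\bA^n\mapsto\map(Y,\bA^n)$. In characteristic $0$, set $\oR\sO(Y):=N\sO(Y)$, as in \cite[Definition 3.23]{Pridham}.
\end{definition}

By (F1), the simplicial ring underlying $\sO(Y)$ is $\Gamma(\fY,\sO_Y)$. By Yoneda's lemma,
\begin{equation}\label{yonedaeqn}
 \map(Y,\bA^n)\xra{\ \sim\ }\map_{\EFC}(\sO(\bA^n),\sO(Y)).
\end{equation}

\subsection{Sifted colimits of structures}

For the following, compare \cite[\S 3.3]{DAG5}, \cite[\S 11]{DAG9} and \cite[\S 3]{PY1}.

\begin{lemma}\label{strlemma}
Let $\bO'$ be a structure on $\fX$.
\begin{enumerate}
\item Given a sifted diagram of structures $\bO_i$ with compatible local maps to $\bO'$, the objectwise colimit $\bO=\LLim\bO_i$ is a structure, and $\bO\to\bO'$ is local.
\item A local map of structures $\bO\to\bO'$ which is an equivalence on $\bA^1$ is an equivalence.
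\end{enumerate}
\end{lemma}
\begin{proof}
(1) Colimits in $\fX$ commute with base change, so \eqref{localeqn} passes from the $\bO_i$ to $\bO$. By \eqref{localeqn}, $\bO$ inherits the axioms on \'etale pullbacks and covers from $\bO'$. It preserves finite products because these commute with sifted colimits.

(2) The map is an equivalence on each $\bA^n$, and so by \eqref{localeqn} on each space \'etale over $\bA^n$. Cover an arbitrary $U\in\cT$ by such spaces $U_\alpha$. By \eqref{localeqn} again, $\bO(U)\to\bO'(U)$ becomes an equivalence after base change along the effective epimorphism $\coprod\bO'(U_\alpha)\to\bO'(U)$, so it is an equivalence.
\end{proof}

\section{The comparison theorem}

Fix a finitely embeddable derived Stein space $X=(\fX,\bO_X)$, and put $Z=t_0X$ and $A=\sO(X)$. Lemma \ref{sectionslemma} gives
\begin{equation}\label{homotopyeqn}
 \pi_jA\cong\Gamma(Z,\pi_j\sO_X),\qquad\text{and in particular}\qquad\pi_0A\cong\sO(Z).
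\end{equation}

\subsection{Neighbourhoods in affine space}\label{nbdsn}

By \eqref{yonedaeqn}, a map $i\co\sO(\bA^n)\to A$ is the same as a morphism $X\to\bA^n$, which we also call $i$. It lies in $\cI_A$ if and only if $i|_Z$ is a closed immersion. Indeed, closed immersions in $\bA^n$ are surjective on functions by Theorem B. Conversely, if $\sO(\bA^n)\to\sO(Z)$ is surjective, then any chosen closed immersion $Z\to\bA^m$ factors through $i|_Z$, which is therefore a closed immersion because $\bA^n$ is separated. In particular, $A$ is finitely generated.

For $i\in\cI_A$, put
\[
 \bO_i:=i^{-1}\bO_{\bA_i},\qquad \sO_i:=\bO_i(\bA^1)=i^{-1}\sO_{\bA_i},\qquad X_i:=(\fX,\bO_i).
\]
We can think of $X_i$ as the germ of $\bA_i$ along $Z$. The factorisation $X\to X_i\to\bA_i$ is functorial in $i$. It gives local maps $\bO_i\to\bO_X$ and ring maps $R_i\to\Gamma(\fX,\sO_i)\to A$. Regarding $R_i$ and $A$ as constant sheaves, we obtain squares
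\begin{equation}\label{squareeqn}
\begin{CD}
 R_i @>>> A\\
 @VVV @VVV\\
 \sO_i @>>> \sO_X
\end{CD}
\end{equation}
of sheaves of simplicial commutative rings on $\fX$, functorial in $i$, whose right-hand column does not depend on $i$.

\begin{lemma}\label{pushoutlemma}
Each square \eqref{squareeqn} is a pushout; that is, $\sO_i\ten^{\oL}_{R_i}A\simeq\sO_X$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{tensorlemma} to the coherent sheaves $i_*\pi_j\sO_X$ on $\bA_i$, and restrict to $Z$. This shows that $\sO_i$ is flat over $R_i$, and together with \eqref{homotopyeqn} it gives
\[
 \pi_j(\sO_i\ten^{\oL}_{R_i}A)\cong\sO_i\ten_{R_i}\Gamma(Z,\pi_j\sO_X)\cong i^{-1}i_*\pi_j\sO_X\cong\pi_j\sO_X.
\]
The composite is the map induced by the square, and $\fX$ is hypercomplete.
\end{proof}

\begin{proposition}\label{colimprop}
The map $\LLim_{i\in\cI_A}\bO_i\to\bO_X$ from the objectwise colimit is an equivalence.
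\end{proposition}
\begin{proof}
The colimit of the pushout squares \eqref{squareeqn} is a pushout square. Its right-hand column is still $A\to\sO_X$, because $\cI_A$ is weakly contractible. Its top row is an equivalence by Lemma \ref{colimlemma}, so its bottom row $\LLim\sO_i\to\sO_X$ is an equivalence too. Being sifted, this colimit is computed on underlying sheaves of spaces. Thus $\LLim\bO_i\to\bO_X$ is an equivalence on $\bA^1$, and the two parts of Lemma \ref{strlemma} complete the proof.
\end{proof}

\subsection{Mapping spaces}

\begin{proposition}\label{mainprop}
Let $X$ be a finitely embeddable derived Stein space. Let $Y$ be any derived analytic space, or more generally any structured topos with $\fY$ hypercomplete. Then the natural map
\[
 \map(Y,X)\to\map_{\EFC}(\sO(X),\sO(Y))
\]
is an equivalence. If $K$ has characteristic $0$, then so is
\[
 \map(Y,X)\to\map_{\DGA}(\oR\sO(X),\oR\sO(Y)).
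\]
\end{proposition}
\begin{proof}
The second statement follows from the first by Lemma \ref{dglemma}. For the first, Lemma \ref{colimlemma} and \eqref{yonedaeqn} give
\[
 \map_{\EFC}(A,\sO(Y))\simeq\Lim_i\map_{\EFC}(R_i,\sO(Y))\simeq\Lim_i\map(Y,\bA_i).
\]
Under this identification, our map is composition with the morphisms $i\co X\to\bA_i$, so it factors as
\[
 \map(Y,X)\xra{\ \alpha\ }\Lim_i\map(Y,X_i)\xra{\ \beta\ }\Lim_i\map(Y,\bA_i).
\]

Since $\cI_A$ is weakly contractible, $\alpha$ is a map of spaces over $\map(\fY,\fX)$. On the fibres over $g$, it is
\[
 \map^{\loc}(g^{-1}\bO_X,\bO_Y)\to\Lim_i\map^{\loc}(g^{-1}\bO_i,\bO_Y).
\]
Proposition \ref{colimprop} gives $g^{-1}\bO_X\simeq\LLim g^{-1}\bO_i$, so the corresponding map on spaces of all natural transformations is an equivalence. A transformation $g^{-1}\bO_X\to\bO_Y$ is local if and only if its restrictions to the $g^{-1}\bO_i$ are: in one direction because local maps compose, and in the other by Lemma \ref{strlemma}(1). Hence $\alpha$ is an equivalence.

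By the definition of $X_i$, the map $\map(Y,X_i)\to\map(Y,\bA_i)$ is a base change of $\map(\fY,\Sh(Z))\to\map(\fY,\Sh(\bA_i))$. By (F2), it is the inclusion of the components consisting of those $f$ with $f^{-1}(\bA_i\setminus Z)=\emptyset$. To see that $\beta$ is an equivalence, it is therefore enough to check this condition for each member $f_i$ of a point of $\Lim_i\map(Y,\bA_i)$.

Such a point comes from a map $A\to\sO(Y)$, so $f_i^*\co R_i\to\sO(Y)$ factors through $A$. If $h\in R_i$ maps to zero in $\pi_0A=\sO(Z)$, it follows that the morphisms $h\circ f_i$ and $0\circ f_i$ from $Y$ to $\bA^1$ are homotopic. Pulling back $\bA^1\setminus\{0\}$ gives $f_i^{-1}\{h\ne0\}=\emptyset$. By Theorem A, these functions $h$ generate the ideal sheaf of $Z$. The open subspaces $\{h\ne0\}$ therefore cover $\bA_i\setminus Z$ (admissibly in the rigid case, as finitely many suffice on any affinoid). Hence $f_i^{-1}(\bA_i\setminus Z)=\emptyset$.
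\end{proof}

\begin{remark}
We needed no finiteness conditions on the ideal of $Z$ or on the modules $\pi_jA$, because Lemma \ref{tensorlemma} applies to all coherent sheaves. Nor did we use any information about the homotopy sheaves of $Y$.
\end{remark}

\section{The inverse functor}

\subsection{The essential image}

\begin{proposition}\label{imageprop}
The functor $X\mapsto\sO(X)$ is a contravariant equivalence from finitely embeddable derived Stein spaces to those simplicial EFC-algebras $A$ for which
\begin{enumerate}
\item $\pi_0A\cong\sO(Z)$ as an EFC-algebra, for a finitely embeddable Stein space $Z$, and
\item each $\sO(Z)$-module $\pi_jA$ is of the form $\Gamma(Z,\sF_j)$, with $\sF_j$ coherent.
\end{enumerate}
In characteristic $0$, the same holds for $\oR\sO$ and EFC-DGAs, with $\rH_j$ in place of $\pi_j$.
\end{proposition}
\begin{proof}
By Proposition \ref{mainprop}, \eqref{homotopyeqn} and Lemma \ref{dglemma}, it only remains to realise a given simplicial algebra $A$ of this form. Composition with $A\to\sO(Z)$ gives a functor $\cI_A\to\cI_{\sO(Z)}$. Applying \S\ref{nbdsn} to the underived space $Z$ thus gives a diagram of structures $\bO_i$ on $\Sh(Z)$, indexed by $\cI_A$, with local maps to $\bO_Z$. Set
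\[
 X:=(\Sh(Z),\LLim_{i\in\cI_A}\bO_i),
\]
a structured topos by Lemma \ref{strlemma}(1). The compatible morphisms $X\to\bA_i$ give a map $\eta\co A\simeq\LLim R_i\to\sO(X)$.

Lemma \ref{pushoutlemma} for $Z$ says that $\sO_i\ten^{\oL}_{R_i}\sO(Z)\simeq\sO_Z$, and the colimit over $\cI_A$ gives $\sO_X\ten^{\oL}_A\sO(Z)\simeq\sO_Z$. By Lemma \ref{tensorlemma}, the functor $F=\sO_X\ten^{\oL}_A-$ on $A$-modules therefore satisfies
\[
 F(\pi_jA)\simeq\sO_Z\ten^{\oL}_{\sO(Z)}\Gamma(Z,\sF_j)\simeq\sF_j.
\]
As $F$ preserves cofibre sequences and connectivity, $F(\tau_{<j}A)$ lies in degrees less than $j$ and $F(\tau_{>j}A)$ in degrees greater than $j$. Hence $\pi_j\sO_X=\pi_jF(A)\cong\sF_j$, and the map $\pi_jA\to\Gamma(Z,\pi_j\sO_X)$ induced by $\eta$ is the given isomorphism.

It follows that $X$ is a derived analytic space. The map $\pi_0\bO_X\to\bO_Z$ is local, because $\pi_0$ commutes with base change along maps of discrete sheaves, so $t_0X\simeq Z$ by Lemma \ref{strlemma}(2). Finally, $\eta$ is an equivalence by Lemma \ref{sectionslemma}.
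\end{proof}

\subsection{DG analytic spaces}

We now take $K=\Cx$ and recover \cite[Proposition 4.5]{Pridham}.

\begin{proposition}\label{glueprop}
Let $Z$ be a complex analytic space and $\sA$ a presheaf of EFC-DGAs on its open Stein subspaces $V$. Suppose that $\rH_0\sA=\sO_Z$, and that each presheaf $\rH_j\sA$ is the restriction of a coherent sheaf $\sF_j$. Then there is a derived analytic space $X$, unique up to equivalence, with $t_0X\simeq Z$ and with equivalences $\oR\sO(X|_V)\simeq\sA(V)$ over $\sO(V)$, natural in $V$. On open Stein subspaces $U\subset\Cx^n$, its structure is given by
\[
 \bO_X(U)(V)\simeq\map_{\DGA}(\sO(U),\sA(V)).
\]
In particular, this formula recovers any derived analytic space $Y$ with $t_0Y\simeq Z$ from the presheaf $V\mapsto\oR\sO(Y|_V)$.
\end{proposition}
\begin{proof}
By Remmert's theorem \cite{Remmert}, open Stein subspaces of $\Cx^n$ are finitely embeddable. Hence the finitely embeddable open Stein subspaces of $Z$ form a basis $\cB$. Those containing a given point form a cofiltered poset, so a check on stalks shows that $\LLim_{V\in\cB}V$ is the final object of $\Sh(Z)$. The axioms for a structure are local, so by descent \cite[Theorem 6.1.3.9]{HTT}, a structure on $\Sh(Z)$ amounts to a compatible system of structures on the topoi $\Sh(V)$ for $V\in\cB$.

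Proposition \ref{imageprop} turns $\sA|_{\cB}$ into an essentially unique diagram $V\mapsto X_V$ with truncation $V\mapsto V$. By \eqref{homotopyeqn} and Lemma \ref{tensorlemma}, $\pi_j\sO_{X_V}\cong\sF_j|_V$. For $W\subset V$ in $\cB$, the local map $\bO_{X_V}|_W\to\bO_{X_W}$ induces an endomorphism of $\sF_j|_W$ which fixes the sections coming from $\sF_j(V)$, and which is thus the identity by Theorem A. By Lemma \ref{strlemma}(2), this local map is an equivalence. The $X_V$ therefore glue, uniquely, to a derived analytic space $X$.

For an arbitrary open Stein subspace $V$, the map
\[
 \sA(V)\to\Lim_{W\in\cB,\ W\subset V}\sA(W)\simeq\oR\sO(X|_V)
\]
is a quasi-isomorphism, since Lemma \ref{sectionslemma} identifies it on $\rH_j$ with the identity of $\sF_j(V)$. Lastly, (F1) and Proposition \ref{mainprop} give
\[
 \bO_X(U)(V)\simeq\map(X|_V,U)\simeq\map_{\DGA}(\sO(U),\sA(V)).\qedhere
\]
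\end{proof}

\end{document}
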